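\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defns}[theorem]{Definitions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\hu}{\hat u}
\newcommand{\hb}{\hat b}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Loops and digit frequencies in $\beta$-expansions}
\author{Claude}
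\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A63, Secondary 37B10, 68R15}

\begin{abstract}
We give a short and elementary proof of the theorem of Boyland, de Carvalho,
and Hall on the sets $\DF(\beta)$ of digit frequencies of $\beta$-expansions.
We show that $\DF(\beta)$ is the closed convex hull of the frequencies of
certain words read from the expansion of~$1$; that these words transform simply
under a family of substitutions; and that the extreme points, the mode locking,
and the generic behaviour of $\DF(\beta)$ all follow from the resulting linear
recurrence. The only input from the theory of $\beta$-expansions is Parry's
lexicographic description of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\beta$-expansions and their digit frequencies}
Throughout the paper $k\ge3$ is an integer, $m=k-1$, and $\beta\in[m,k]$. Let
$f_\beta(x)=\beta x\bmod1$. The (greedy) \emph{$\beta$-expansion}~\cite{Renyi}
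of $x\in[0,1]$ is the sequence $d_\beta(x)$ with entries
$d_\beta(x)_r=\lfloor\beta f_\beta^r(x)\rfloor$ for $r\ge0$. We exclude $x=1$
when $\beta$ is an integer, so that the digits always lie in $\{0,\ldots,m\}$.
If each digit occurs in $d_\beta(x)$ with a limiting frequency, then these
frequencies form a point of the simplex
\[
\Delta=\{\bal\in\R^k_{\ge0}\,:\,\alpha_0+\cdots+\alpha_m=1\}.
\]
The \emph{digit frequency set} $\DF(\beta)$ consists of all the points
of~$\Delta$ which arise in this way.

\subsection{Earlier work}
Boyland, de Carvalho, and Hall~\cite{beta} determined these sets and their
bifurcations, and went on to use them to compute the rotation sets of a family
of torus homeomorphisms~\cite{torus}. Their proof, the only one we know of,
starts from a frequency~$\bal$ and asks how small a maximal sequence with that
frequency can be. The answer is the main theorem of an earlier
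paper~\cite{lex}, and is expressed in terms of a multi-dimensional continued
fraction map. The proof also uses the regularity criteria of~\cite{lex}, a
compactification of the space of itineraries of that map, Markov partitions,
Borovikov's theorem on nested simplices~\cite{Borovikov}, and Schmeling's
theorem on self-normal numbers~\cite{Schmeling}.

None of these is needed here. We start from $\beta$ instead of from~$\bal$,
write down generators for $\DF(\beta)$, and follow what a substitution does to
them.

\subsection{Summary of results}
Theorems~\ref{thm:main}, \ref{thm:dimension}, and~\ref{thm:generic} below
contain the three main theorems of~\cite{beta} (numbered 45, 49, and~51 there).
For $\beta\in(k-1,k)$ they give the following.
\begin{itemize}
\item The sets $\DF(\beta)$ are compact, convex, and $(k-1)$-dimensional, and
  they grow continuously with~$\beta$.
\item Their extreme points are countable in number and are listed by an
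  algorithm. At most $k-1$ of them are non-rational, and for suitable $\beta$
  they have $k-1$ non-rational accumulation points.
\item $\DF(\beta)$ is a fixed rational polytope on each member of an explicit
  family of disjoint closed intervals. The remaining parameters form a set of
  Hausdorff dimension zero, and each of them gives a non-polytope which occurs
  for no other parameter.
\item In the Hausdorff topology the digit frequency sets form an interval. Its
  generic element has exactly one non-rational extreme point, and the
  coordinates of this point are rationally independent.
\end{itemize}
The method also settles the first question of \cite[Remarks~34c)]{beta}: see
Remark~\ref{rmk:question}. We do not reprove the other results of~\cite{beta},
such as those on smoothness of extreme points.

\subsection{Outline of the paper}
In Section~\ref{sec:loops} we describe $\DF(\beta)$ in terms of \emph{loops},
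and deduce convexity and continuity. The loops are the first return paths in
the standard graph of the $\beta$-shift~\cite{Blanchard}, and the device of
repairing a word by changing one digit to~$0$ is familiar from work of Pfister
and Sullivan~\cite{PS}.

Section~\ref{sec:subst} contains the key step, Lemma~\ref{lem:renorm}, which
computes the effect of a substitution on loops. It plays the part of
\cite[Lemma~24]{beta}, but has a direct proof which bypasses~\cite{lex}. The
substitutions themselves, the sequences $S(\bn)$, the locking intervals, and
the list of rational extreme points are all due to Boyland, de Carvalho, and
Hall~\cite{lex,beta}; for $k=3$ the substitutions go back to Bruin and
Troubetzkoy~\cite{BT}. The main theorems are assembled in
Section~\ref{sec:application}.

\section{Loops}
\label{sec:loops}

\subsection{Notation and classical results}
Let $\N=\{0,1,2,\ldots\}$, and give $\Sigma=\{0,\ldots,m\}^\N$ the product
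topology and the lexicographic order. We write $\sigma$ for the shift, and call
$w\in\Sigma$ \emph{maximal} if $\sigma^r(w)\le w$ for all~$r$. An overbar
denotes infinite repetition.

Let $e_0,\ldots,e_m$ be the standard basis of $\R^k$. Distances, including the
Hausdorff distance $d_H$, are measured with the $\ell^1$ norm $|\cdot|$, and
$\hat v=v/|v|\in\Delta$ for non-zero $v\in\R^k_{\ge0}$. For a word $W$ of
length $|W|$, the vector $[W]\in\N^k$ counts the occurrences of each digit, and
$\df(W)=[W]/|W|$.

Let $w_\beta\in\Sigma$ be the \emph{quasi-greedy expansion} of~$1$: the largest
sequence $w$ which has infinitely many non-zero digits and satisfies
$\sum_{r\ge0}w_r\beta^{-(r+1)}=1$. Thus $w_m=\overline{m-1}$ and
$w_k=\overline m$. The following facts are due to Parry~\cite{Parry}; see also
\cite[Section~7.2]{Lothaire} and \cite[Section~2]{dVK}.

\begin{facts}\mbox{}
\label{facts}
\begin{enumerate}[a)]
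\item $w_\beta$ is maximal. For non-integer $\beta$, the sequence $d_\beta(1)$
  either equals $w_\beta$ or ends with $\overline0$.
\item A sequence $v\in\Sigma$ is the $\beta$-expansion of a point of $[0,1)$ if
  and only if $\sigma^r(v)<w_\beta$ for all $r\ge0$.
\item The map $\beta\mapsto w_\beta$ is strictly increasing. It sends $(m,k]$
  onto the set of maximal sequences which start with $m$ and have infinitely
  many non-zero digits.
\end{enumerate}
\end{facts}

\subsection{Convexity of the digit frequency set}

\begin{defns}[Loop, $\Gamma(w)$, $H(w)$]
Let $w\in\Sigma$ have $w_0>0$. A \emph{loop} of $w$ is a word $Ud$, where $Ua$
is an initial subword of $w$ for some digit $a$, and $d$ is a digit less
than~$a$. The word $U$ may be empty, so each digit less than $w_0$ is a loop.
Let $\Gamma(w)$ be the convex cone generated by the vectors $[L]$ of the
loops~$L$, and let $H(w)$ be the closure of $\Gamma(w)\cap\Delta$. In other
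words, $H(w)$ is the closed convex hull of the points $\df(L)$.
\end{defns}

\begin{lemma}
\label{lem:loops}
Let $\beta\in[m,k]$.
\begin{enumerate}[a)]
\item The $\beta$-expansions of the points of $[0,1)$ are exactly the infinite
  concatenations of loops of~$w_\beta$.
\item $\DF(\beta)=H(w_\beta)$. This set is compact and convex, increases
  with~$\beta$, and has dimension $k-1$ if $\beta>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_\beta$. For a) we use Facts~\ref{facts}b). If every shift of $v$ is
less than $w$, then reading $v$ up to its first disagreement with $w$ gives a
loop, and we can remove this loop and repeat. Conversely, a sequence which
starts with a non-empty final subword of a loop is less than some shift of $w$,
and so less than $w$ by maximality.

For b), the frequency of a concatenation of loops, when it exists, can be
computed along the ends of the loops, and so lies in $H(w)$. The frequency of
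$d_\beta(1)$, when it exists, is either $e_0$ or a limit of frequencies of the
loops $w_0\ldots w_{j-1}0$ with $w_j>0$. Hence $\DF(\beta)\subset H(w)$.

Now let $\bal\in H(w)$. Every rational convex combination of frequencies of
loops is the frequency of a finite concatenation of loops, so there are finite
concatenations $V_i$ with $\df(V_i)\to\bal$. By repeating terms of this
sequence we can arrange that $|V_i|/i\to0$. Then $\df(V_1\ldots V_i)\to\bal$
and $|V_{i+1}|/|V_1\ldots V_i|\to0$, so that $V_1V_2\ldots$ has
frequency~$\bal$. By a), this is the expansion of a point of $[0,1)$.

Since every frequency is realised by some $x<1$, monotonicity follows from
Facts~\ref{facts}b) and~c). If $\beta>m$ then the digits $0,\ldots,m-1$ are
loops and some other loop contains the digit $m$, which gives the dimension.
\end{proof}

\subsection{Continuity of the digit frequency set}

\begin{lemma}
\label{lem:continuous}
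If $\beta,\gamma\in[m,k]$, $N\ge1$, and $|\beta-\gamma|\le k^{-N}/2$, then
$d_H(\DF(\beta),\DF(\gamma))\le4/N$.
\end{lemma}

\begin{proof}
It is immediate from the definition of $d_\beta$ that a word begins the
$\beta$-expansion of some point of $[0,1)$ if and only if each of its final
subwords $v_1\ldots v_l$ has \emph{value} $\sum_i v_i\beta^{-i}$ less than~$1$.
As a function of $\beta\in[m,k]$, each value has derivative of modulus at most
$m/(m-1)^2\le2$.

Let $V$ be a word of length $N$ in the $\gamma$-expansion of a point of
$[0,1)$. Change its last non-zero digit, if any, to~$0$. The values of its final
subwords in base $\gamma$ are now less than $1-k^{-N}$, so their values in base
$\beta$ are less than~$1$. By Lemma~\ref{lem:loops}a), the new word is a
concatenation of loops of $w_\beta$ followed by an initial subword $U$
of~$w_\beta$. If $U$ is not empty, change its last non-zero digit to~$0$, which
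turns it into a loop followed by zeroes. We have made $V$ into a concatenation
of loops by changing at most two digits, so $\df(V)$ is within $4/N$ of
$\DF(\beta)$.

Cutting expansions into words of length $N$ shows that $\DF(\gamma)$ lies in
the convex hull of the points $\df(V)$. It therefore lies in the closed
$4/N$-neighbourhood of the convex set $\DF(\beta)$. The same holds with $\beta$
and $\gamma$ exchanged.
\end{proof}

\section{Substitutions and digit frequency sets}
\label{sec:subst}

\subsection{The action of the substitutions on loops}
For $n\in\N$, let $\Lambda_n$ be the substitution
\[
a\mapsto(a+1)\quad\text{for }0\le a\le m-2,\qquad
(m-1)\mapsto m\,0^{n+1},\qquad m\mapsto m\,0^n,
\]
and let $M_n$ be the matrix with $[\Lambda_n(W)]=M_n[W]$ for all words~$W$. Each
$\Lambda_n(a)$ consists of the non-zero digit $\min(a+1,m)$ followed by some
number of zeroes. It follows that $\Lambda_n\colon\Sigma\to\Sigma$ is continuous
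and strictly increasing, and that its images have infinitely many non-zero
digits. It also preserves maximality, because every shift of $\Lambda_n(w)$
either starts with $0$ or has the form $\Lambda_n(\sigma^j(w))$.

\begin{lemma}
\label{lem:renorm}
If $w_0=m$, then $\Gamma(\Lambda_n(w))=\R_{\ge0}\,e_0+M_n\Gamma(w)$.
\end{lemma}

\begin{proof}
The loops of $\Lambda_n(w)$ are the words $\Lambda_n(U)\,d$, where $Ua$ is an
initial subword of $w$ and $d<\min(a+1,m)$. They are of four kinds.
\begin{enumerate}[i)]
\item Those with $d\ge1$ are the words $\Lambda_n(U\,(d-1))$. These are exactly
  the images of the loops of $w$ whose last digit is at most $m-2$.
\item Those with $d=0$ and $U$ ending in $m$ are exactly the images of the
  loops of $w$ whose last digit is $m-1$, since
  $\Lambda_n(m)\,0=\Lambda_n(m-1)$.
\item If $d=0$ and $U$ is empty, we obtain the loop $0$.
\item Otherwise $d=0$ and $U=V\,m\,W$, where $W$ does not contain~$m$. The loop
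  is then a rearrangement of $\Lambda_n(V\,(m-1)\,W)$. Since $V\,(m-1)$ and the
  individual digits of $W$ are loops of $w$, its vector lies in $M_n\Gamma(w)$.
\end{enumerate}
The first three kinds generate the cone on the right hand side, and the fourth
adds nothing to it.
\end{proof}

A \emph{block} is a finite, possibly empty, sequence $c=(n_0,\ldots,n_{r-1})$
of natural numbers. We write $c,n$ for the block obtained by appending $n$, and
set $\Lambda_c=\Lambda_{n_0}\circ\cdots\circ\Lambda_{n_{r-1}}$ and
$M_c=M_{n_0}\cdots M_{n_{r-1}}$. Given a block or an infinite sequence $(n_j)$,
define integer vectors by $u_i=e_i$ for $0\le i<m$, $b_0=e_m$, and
\begin{equation}
\label{eq:rec}
b_{j+1}=b_j+n_ju_j,\qquad u_{j+m}=b_{j+1}+u_j.
\end{equation}
By induction on $r$, the vectors $[\Lambda_c(0)],\ldots,[\Lambda_c(m)]$, which
are the columns of $M_c$, are
\begin{equation}
\label{eq:basis}
u_r,\ \ldots,\ u_{r+m-1},\ b_r.
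\end{equation}
They form a basis of $\Z^k$, since \eqref{eq:rec} can be run backwards over the
integers.

\begin{defns}[$s_c^\pm$, $P_c$, $Q_c$, $A_c$]
For a block $c$ of length $r$, let $s_c^-=\Lambda_c(m\,\overline0)$ and
$s_c^+=\Lambda_c(\overline m)$, and let
\[
P_c=\conv(\hu_0,\ldots,\hu_{r+m-1}),\qquad
Q_c=\conv(P_c\cup\{\hb_r\}),\qquad
A_c=\conv(\hu_r,\ldots,\hu_{r+m-1},\hb_r).
\]
\end{defns}

\begin{corollary}
\label{cor:PQ}
$H(s_c^-)=P_c$ and $H(s_c^+)=Q_c$.
\end{corollary}

\begin{proof}
If $w_0=m$, then iterating Lemma~\ref{lem:renorm} shows that
$\Gamma(\Lambda_c(w))$ is generated by $u_0,\ldots,u_{r-1}$ and $M_c\Gamma(w)$.
The loops of $m\,\overline0$ are the digits $d<m$, which contribute the vectors
$u_{r+d}$. The loops of $\overline m$ are the words $m^jd$ with $j\ge0$ and
$d<m$, which contribute the vectors $jb_r+u_{r+d}$. Now normalise and take
closures.
\end{proof}

\subsection{Subdivision of the parameter interval}

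\begin{defns}[$J_c$, $I_c$, $\cX$]
For each block $c$ and each $n\in\N$, let
\[
J_c=\{\beta\in(m,k)\,:\,s_c^-<w_\beta<s_c^+\},\qquad
I_{c,n}=\{\beta\in(m,k)\,:\,s^+_{c,n+1}\le w_\beta\le s^-_{c,n}\}.
\]
Thus $J_\emptyset=(m,k)$, and $I_c$ is defined for all non-empty blocks~$c$.
Let $\cX$ be the set of points of $(m,k)$ which lie in no $I_c$.
\end{defns}

For non-empty $c$, Facts~\ref{facts}c) shows that each of $s_c^\pm$ is equal to
$w_\beta$ for a unique $\beta\in(m,k]$. These two parameters are the endpoints
of the open interval~$J_c$.

\begin{lemma}
\label{lem:partition}
Each $J_c$ is the disjoint union of the intervals $J_{c,n}$ and $I_{c,n}$ for
$n\in\N$. If $n\ge1$, then $J_c$ contains the closure of $J_{c,n}$. Each
$I_{c,n}$ is a non-trivial closed interval, on which $\DF(\beta)=P_{c,n}$.
\end{lemma}

\begin{proof}
We have $s_n^+=\overline{m\,0^n}$ and $s_n^-=m\,0^n\,\overline1$. Since
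$m\ge2$, these sequences satisfy
\[
\overline m=s_0^+>s_0^->s_1^+>s_1^->\cdots,
\]
and they converge to $m\,\overline0$. Applying $\Lambda_c$ shows that
$s_c^+=s^+_{c,0}>s^-_{c,0}>s^+_{c,1}>s^-_{c,1}>\cdots$, with limit $s_c^-$.
This gives every statement except the value of $\DF(\beta)$.

Let $c$ have length $r$. By Corollary~\ref{cor:PQ}, the digit frequency sets at
the left and right endpoints of $I_{c,n}$ are $Q_{c,n+1}$ and $P_{c,n}$. Both
are the convex hull of $P_c$ and the normalisation of $b_r+(n+1)u_r$, since the
extra generator $b_r+(n+2)u_r$ of $Q_{c,n+1}$ is the sum of this vector
and~$u_r$. By monotonicity, $\DF$ is constant between the endpoints.
\end{proof}

In particular, for every $r$ the intervals $J_c$ with $c$ of length $r$,
together with the intervals $I_c$ with $c$ of length at most $r$, partition
$(m,k)$.

We call $\bn=(n_j)\in\N^\N$ an \emph{itinerary}. It is of \emph{rational type}
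if it ends with $\overline0$, and of \emph{irrational type} otherwise. Write
$\bn|r=(n_0,\ldots,n_{r-1})$, and let $S(\bn)=\lim_{r\to\infty}s^+_{\bn|r}$.
For rational type the sequence $(s^+_{\bn|r})_r$ is eventually constant. For
irrational type it converges because each word $\Lambda_{\bn|r}(m)$ is an
initial subword of the next, and their lengths $|b_r|$ tend to infinity. In
this case $|u_j|\to\infty$ as well, by~\eqref{eq:rec}.

\begin{lemma}
\label{lem:address}
For every itinerary $\bn$ there is a unique $\beta(\bn)\in(m,k]$ with
$w_{\beta(\bn)}=S(\bn)$, and it lies in the closure of every $J_{\bn|r}$. The
map $\bn\mapsto\beta(\bn)$ is a bijection from the itineraries of irrational
type to~$\cX$, and for these itineraries
$\bigcap_r J_{\bn|r}=\bigcap_r\operatorname{Cl}(J_{\bn|r})=\{\beta(\bn)\}$.
\end{lemma}

\begin{proof}
If $\bn=c\,\overline0$, then $S(\bn)=s^+_{\bn|r}$ for all large $r$, and
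$\beta(\bn)$ is the common right endpoint of the corresponding intervals
$J_{\bn|r}$. Since $\Lambda_0(m)=m$ and $\Lambda_0^m(0)=m\,0$, we have
$\Lambda_0^t(m\,\overline0)\to\overline m$ as $t\to\infty$. Therefore
$s^-_{\bn|r}\to S(\bn)$, and $\bigcap_rJ_{\bn|r}$ is empty.

If $\bn$ is of irrational type then, by Lemma~\ref{lem:partition}, the
intervals $J_{\bn|r}$ have the same intersection as their closures, so this
intersection is not empty. For any $\beta$ in it, $w_\beta$ starts with
$\Lambda_{\bn|r}(m)$ for every $r$, because both of $s^\pm_{\bn|r}$ do. Hence
$w_\beta=S(\bn)$, and $\beta$ is unique.

Finally, by the partition property, $\beta\in\cX$ if and only if
$\beta\in\bigcap_rJ_{\bn|r}$ for some $\bn$, and this $\bn$ is then unique.
\end{proof}

Write $\DF(\bn)=\DF(\beta(\bn))$. Since $\beta(c,n+1,\overline0)$ is the left
endpoint of $I_{c,n}$, every $\DF(\beta)$ with $\beta\in(m,k)$ is of this form.
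Corollary~\ref{cor:PQ} and monotonicity give
\begin{equation}
\label{eq:sandwich}
P_{\bn|r}\subset\DF(\bn)\subset Q_{\bn|r}\qquad\text{for all }r\ge1.
\end{equation}

\subsection{Extreme points of the digit frequency set}
Fix an itinerary $\bn$, and abbreviate $P_{\bn|r}$, $Q_{\bn|r}$, and
$A_{\bn|r}$ to $P_r$, $Q_r$, and $A_r$. By~\eqref{eq:rec} the simplices $A_r$
decrease, so they converge in the Hausdorff metric to the compact convex set
$A(\bn)=\bigcap_rA_r$. In particular, $\hu_r$ and $\hb_r$ approach $A(\bn)$ as
$r\to\infty$.

The proof of the next lemma combines the easy part of Borovikov's
argument~\cite{Borovikov} with a version of the ratio estimate in
\cite[Lemma~5]{beta}.

\begin{lemma}
\label{lem:limit}
$A(\bn)$ is the convex hull of at most $m$ subsequential limits of $(\hu_j)$.
It is a single rational point if $\bn$ is of rational type, and contains no
rational points otherwise.
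\end{lemma}

\begin{proof}
If $n_j=0$ for all $j\ge r$, then $b_j=b_r$ and $u_{j+m}=u_j+b_r$ for these
$j$. Therefore $\hu_j\to\hb_r$ and $A(\bn)=\{\hb_r\}$.

Let $\bn$ be of irrational type. If $z$ is an integer vector with $\hat z\in
A(\bn)$, then for every $r$ the coordinates of $z$ in the
basis~\eqref{eq:basis} are non-negative integers. This is impossible, because
the norms of the basis vectors all tend to infinity.

By \eqref{eq:rec} we have $(n_r+1)b_{r+1}=b_r+n_ru_{r+m}$. When $n_r\ge1$ this
gives
\[
\hb_{r+1}=t_r\hb_r+(1-t_r)\hu_{r+m},\qquad\text{where }
t_r=\frac{|b_r|}{(n_r+1)|b_{r+1}|}\le\frac12.
\]
Let $r\to\infty$ through indices with $n_r\ge1$, passing to a subsequence along
which the vertices $\hu_{r+1},\ldots,\hu_{r+m},\hb_{r+1}$ of $A_{r+1}$ converge
to $v_1,\ldots,v_m,b$, and along which $\hb_r\to b'\in A(\bn)$ and $t_r\to t$.
Then $A(\bn)=\conv(v_1,\ldots,v_m,b)$, and $b=tb'+(1-t)v_m$ with $t\le1/2$. So
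$b$ is either equal to $v_m$ or not extreme in $A(\bn)$. In both cases
$A(\bn)=\conv(v_1,\ldots,v_m)$.
\end{proof}

\begin{lemma}
\label{lem:signs}
Let $\varphi\colon\R^k\to\R$ be linear, with $\varphi(b_r)>0$ and
$\varphi(u_j)\le0$ for $r\le j<r+m$. Then $\varphi(u_j)\le-\varphi(b_r)$ for all
$j<r$.
\end{lemma}

\begin{proof}
We have $u_j=u_{j+m}-b_{j+1}$ and $b_j=b_{j+1}-n_ju_j$. Downward induction on
$j<r$ therefore gives both $\varphi(u_j)\le-\varphi(b_r)$ and
$\varphi(b_j)\ge\varphi(b_r)$.
\end{proof}

\begin{theorem}
\label{thm:extreme}
The extreme points of $\DF(\bn)$ are exactly
\begin{enumerate}[a)]
\item the extreme points of $A(\bn)$;
\item the points $e_0,\ldots,e_{m-1}$; and
\item the points $\hu_j$ with $j\ge m$ for which $n_{j-m+1},\ldots,n_{j-1}$ are
  not all zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A=A(\bn)$. The set $K=A\cup\{\hu_j:j\ge0\}$ is compact, and is contained
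in $\DF(\bn)$ by \eqref{eq:sandwich} and Lemma~\ref{lem:limit}. All of the
generators of $Q_r$ lie in $K$ except perhaps $\hb_r$, which approaches~$A$. So
\eqref{eq:sandwich} gives $\DF(\bn)=\conv K$, and it remains to decide which
points of $K$ are extreme.

\medskip
Consider first the points of $A$. Let $\varphi_r(v)$ be the coefficient of
$b_r$ when $v$ is written in the basis~\eqref{eq:basis}. By
Lemma~\ref{lem:signs}, $\varphi_r(u_j)\le-1$ for $j<r$. If $\bn$ is of rational
type and $r$ is large, then $A=\{\hb_r\}$. This point is extreme in $Q_r$, and
so in $\DF(\bn)$, because $\varphi_r(\hb_r)>0$ and $\varphi_r\le0$ on $P_r$.

Now let $\bn$ be of irrational type. Observe that $0\le\varphi_r\le1/|b_r|$ on
$A\subset A_r$. Suppose that $v\in A$ is a finite convex combination of points
of $K$ in which some $\hu_j$ has weight $t>0$. For all large $r$ we obtain
\[
0\le\varphi_r(v)\le-\frac{t}{|u_j|}+\frac1{|b_r|},
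\]
contradicting $|b_r|\to\infty$. Therefore a segment in $\DF(\bn)$ whose
interior meets $A$ has both of its endpoints in~$A$. It follows that a point of
$A$ is extreme in $\DF(\bn)$ if and only if it is extreme in~$A$.

\medskip
The points $\hu_j=e_j$ with $j<m$ are vertices of $\Delta$, and so are extreme.
Let $j\ge m$ and put $r=j-m+1$, so that the basis \eqref{eq:basis} is
$u_r,\ldots,u_j,b_r$. If $n_r=\cdots=n_{j-1}=0$, then $b_j=b_r$, and
\eqref{eq:rec} gives
\[
u_{j-m}+u_{j+m}=(n_j+2)\,u_j.
\]
Since $u_{j-m}=u_j-b_r$ is not parallel to $u_j$, the point $\hu_j$ is not
extreme.

Otherwise, define a linear map $\varphi$ by
\[
\varphi(u_r)=\cdots=\varphi(u_{j-1})=-1,\qquad\varphi(u_j)=0,\qquad
\varphi(b_r)=1/2.
\]
Then $\varphi(u_i)<0$ for all $i<j$ by Lemma~\ref{lem:signs}. For $r\le i<j$ we
have $\varphi(b_{i+1})=1/2-(n_r+\cdots+n_i)$, and hence $\varphi(u_{i+m})<0$.
Taking $i=j-1$ also gives $\varphi(b_j)<0$. Thus $\varphi$ vanishes at $\hu_j$
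and is negative at every other generator of $Q_j$. So $\hu_j$ is extreme in
$Q_j$, and therefore in $\DF(\bn)$.
\end{proof}

\begin{corollary}
\label{cor:irrational}
If $\bn$ is of irrational type, then $\DF(\bn)$ has infinitely many rational
extreme points, which accumulate only in $A(\bn)$. Its non-rational extreme
points are those of $A(\bn)$, and there are at most $m$ of them.
\end{corollary}

\begin{proof}
Since $m\ge2$, infinitely many $j$ satisfy Theorem~\ref{thm:extreme}c). The
corresponding rational points $\hu_j$ approach $A(\bn)$, which contains no
rational point, so infinitely many of them are distinct. The rest follows from
Lemma~\ref{lem:limit} and Theorem~\ref{thm:extreme}.
\end{proof}

\begin{remark}
\label{rmk:question}
The set $A(\bn)$ is the simplex denoted $\Phi^{-1}(\bn)$ in~\cite{beta}. It is
asked in \cite[Remarks~34c)]{beta} whether one of its vertices can fail to be
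an extreme point of $\DF(\bn)$. Theorem~\ref{thm:extreme} shows that this never
happens. The case $k=3$ is stated in \cite[Theorem~3]{torus}.
\end{remark}

\section{Application to $\beta$-expansions}
\label{sec:application}

\subsection{The structure theorem}

\begin{theorem}
\label{thm:main}
Let $k\ge3$.
\begin{enumerate}[a)]
\item For $\beta\in(k-1,k)$, the set $\DF(\beta)$ is compact, convex, and of
  dimension $k-1$.
\item Its extreme points are countable in number, and at most $k-1$ of them are
  non-rational. For some $\beta$ they accumulate on $k-1$ non-rational points.
\item The map $\DF$ is increasing and Hausdorff continuous on $[k-1,k]$.
\item The intervals $I_c$ are closed, non-trivial, and pairwise disjoint, and
  their union has full measure in $(k-1,k)$. On $I_c$ the digit frequency set
  is the rational polytope $P_c$.
\item The map $\beta\mapsto w_\beta$ is a bijection from $\cX$ to
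  $\{S(\bn):\bn\text{ is of irrational type}\}$. If $\beta\in\cX$, then
  $\DF(\beta)$ is not a polytope, and $\DF(\gamma)\ne\DF(\beta)$ for all
  $\gamma\ne\beta$.
\item $\DF([k-1,k])$ is homeomorphic to a compact interval.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts a) and c) are contained in Lemmas~\ref{lem:loops}
and~\ref{lem:continuous}. Part d) follows from Lemma~\ref{lem:partition} and
Theorem~\ref{thm:dimension} below, whose proof does not use the present
theorem.

\medskip
The first statement of b) follows from d) and Corollary~\ref{cor:irrational}.
For the second we use a rapidly growing itinerary, as in~\cite{lex}. Define
$\bn$ recursively by $n_r=2^{r+3}|b_r|$. Every $\hu_j$ is then extreme. Since
$u_{r+m}=b_r+(n_r+1)u_r$, we have
\[
|\hu_{r+m}-\hu_r|\le2|b_r|/|u_{r+m}|\le2^{-(r+2)}.
\]
So, for each $i<m$, the sequence $\hu_i,\hu_{i+m},\hu_{i+2m},\ldots$ converges
to a point within distance $1/2$ of~$e_i$. These $m$ limits are distinct, and
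they are non-rational because they lie in $A(\bn)$.

\medskip
For e), the bijection comes from Lemma~\ref{lem:address}, and $\DF(\beta)$ is
not a polytope by Corollary~\ref{cor:irrational}. If $\DF(\gamma)=\DF(\beta)$
with $\gamma\ne\beta$, then $\DF$ is constant between $\beta$ and~$\gamma$. By
d) this interval meets some $I_c$, so that $\DF(\beta)$ is a polytope, which is
a contradiction.

\medskip
For f), recall that $(k-1)$-dimensional volume is continuous on the space of
compact convex subsets of~$\Delta$. Of two distinct digit frequency sets, one
contains the other and has interior, and so has strictly greater volume. Volume
is therefore a continuous injection of the compact connected set
$\DF([k-1,k])$ into~$\R$.
\end{proof}

\subsection{Typical phenomena}
The next result sharpens the statement that $\cX$ has measure zero. It is an
instance of the known principle that expansions of $1$ with zero entropy occur
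only for a zero-dimensional set of parameters (see for example~\cite{HJXZ}),
and has a short direct proof.

\begin{theorem}
\label{thm:dimension}
$\cX$ has Hausdorff dimension zero. In particular, $\DF(\beta)$ is a rational
polytope for Lebesgue almost every $\beta\in(k-1,k)$.
\end{theorem}

\begin{proof}
We have $\beta=\sum_{j\ge0}(w_\beta)_j\,\beta^{-j}$. So if $m<\beta<\gamma<k$,
and $w_\beta$ and $w_\gamma$ share their first $N$ digits, then
\[
\gamma-\beta\le\sum_{j\ge N}(w_\gamma)_j\,\gamma^{-j}\le2m^{1-N}.
\]
Fix $L\ge1$. Let $c$ be a block for which the $k$ words
$\Lambda_c(0),\ldots,\Lambda_c(m)$ all have length at least $L$, and let $Y_c$
be the set of $\beta\in(m,k)$ for which $w_\beta$ is a concatenation of these
words. Sorting by the first $t$ words covers $Y_c$ with $k^t$ sets of diameter
at most $2m^{1-tL}$. Hence $\dim_HY_c\le\log k/(L\log m)$.

If $\bn$ is of irrational type, then
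$S(\bn)=\Lambda_{\bn|r}(S(n_rn_{r+1}\ldots))$ for all $r$, and the norms of the
vectors \eqref{eq:basis} tend to infinity. So by Lemma~\ref{lem:address} the
countably many sets $Y_c$ cover~$\cX$. Therefore
$\dim_H\cX\le\log k/(L\log m)$ for every~$L$.
\end{proof}

Let $\cD=\{\DF(\beta):\beta\in(k-1,k)\}$, with the Hausdorff topology. By
Theorem~\ref{thm:main} it is homeomorphic to a non-trivial interval, and only
countably many of its elements are polytopes.

\begin{theorem}
\label{thm:generic}
There is a dense $G_\delta$ subset of $\cD$ each of whose elements has the form
$\DF(\bn)$, where $\bn$ is of irrational type and $A(\bn)$ is a single point
with rationally independent coordinates. This point is the only non-rational
extreme point of $\DF(\bn)$, and the only accumulation point of its infinitely
many rational extreme points.
\end{theorem}

\begin{proof}
Fix $z\in\Z^k\setminus\{0\}$ and $N\ge1$. Call a block $c$ \emph{good} if $A_c$
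has diameter less than $1/N$ and is disjoint from the hyperplane $z^\perp$.

Every block $c$ can be extended to a good one. To see this, let $r$ be its
length. If $z\cdot b_r\ne0$, it is enough to append a large number of zeroes,
since this shrinks the simplex to $\hb_r$ (see the proof of
Lemma~\ref{lem:limit}). If $z\cdot b_r=0$ then, because \eqref{eq:basis} is a
basis, $z\cdot u_j\ne0$ for some $j$ with $r\le j<r+m$. Appending $j-r$ zeroes
and then a~$1$ gives $b_{j+1}=b_r+u_j$, and we are in the previous case.

Let $G_{z,N}$ be the union, over all good blocks $c$, of the interiors in $\cD$
of the sets $\DF(J_c)$. We claim that this open set is dense. Any non-empty
open $U\subset\cD$ is uncountable, and so contains $\DF(\beta)$ for some
$\beta\in\cX$. By Lemma~\ref{lem:address} and continuity, $\DF(J_c)\subset U$
for some block $c$, which we can extend so as to make it good. The set
$\DF(J_c)$ is connected, and it contains $\DF(c\,\overline1)$ and
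$\DF(c\,\overline2)$, which are distinct by Theorem~\ref{thm:main}e). It
therefore has non-empty interior, and the claim follows.

By Baire's theorem, removing the polytopes from $\bigcap_{z,N}G_{z,N}$ leaves a
dense $G_\delta$ subset of~$\cD$. By Theorem~\ref{thm:main}e), an element of
this subset is realised by only one parameter $\beta(\bn)\in\cX$. For every $z$
and $N$, this parameter therefore lies in $J_c$ for some good $c$, so that $\bn$
starts with $c$ and $A(\bn)\subset A_c$. Hence $A(\bn)$ is a single point which
lies on no hyperplane $z^\perp$. The last statement follows from
Corollary~\ref{cor:irrational}.
\end{proof}

\subsection{Calculating the extreme points}
The following algorithm finds an itinerary $\bn$ with $\DF(\beta)=\DF(\bn)$.
Start with the empty block~$c$. Given that $\beta\in J_c$, compare $w_\beta$ in
turn with the eventually periodic sequences
$s^-_{c,0}>s^+_{c,1}>s^-_{c,1}>\cdots$. By Lemma~\ref{lem:partition}, finitely
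many comparisons place $\beta$ in some $I_{c,n}$ or $J_{c,n}$. In the first
case, stop with $\bn=(c,n+1,\overline0)$. In the second, replace $c$ with $c,n$
and continue. As the entries of $\bn$ appear, \eqref{eq:rec} and
Theorem~\ref{thm:extreme} list the rational extreme points. The remaining ones
are the extreme points of the limit of the simplices~$A_{\bn|r}$.

\begin{example}
Let $k=3$ and $\beta\in I_{2,1,0,0}$, so that $\bn=2\,1\,0\,1\,\overline0$. The
recurrence gives $u_2=(3,0,1)$, $u_3=(2,2,1)$, $u_4=(5,1,2)$, and
$b_4=(4,3,2)$. When $m=2$, a point $\hu_j$ with $j\ge2$ is extreme exactly when
$n_{j-1}\ne0$. The vertices of $\DF(\beta)$ are therefore $e_0$, $e_1$,
$\hu_2$, $\hu_4$, and $\hb_4$, which recovers the pentagon of
\cite[Figure~1]{beta}.
\end{example}

\end{document}
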